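# A short proof of existence and uniqueness for $L^p$-variational solutions of multivalued BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maticiuc and Răşcanu proved that a backward stochastic variational inequality with $p$-integrable data, $p>1$, has a unique variational solution on a deterministic or random time interval. We give a short proof of both cases at once, under weaker hypotheses. A resolvent turns the problem into a Lipschitz BSDE whose solution is both an approximate solution and an admissible test process. One comparison estimate then gives existence and uniqueness together.

## 1. The theorem

### 1.1. Setting

Let $B$ be a $k$-dimensional Brownian motion with its augmented filtration $(\mathcal F_t)$. We study the $\mathbb R^m$-valued problem
$$-dY_t+\partial\varphi(Y_t)\,dt+\partial\psi(Y_t)\,dA_t\ni F(t,Y_t,Z_t)\,dt+G(t,Y_t)\,dA_t-Z_t\,dB_t,\qquad Y_\tau=\eta .$$
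Fix $p>1$ and $\lambda\in(0,1)$, and put $\gamma=\lambda\min(1,p-1)$. Thus $1+\gamma<p\wedge2$. For a convex function $\phi$, let $\phi_\delta(y)=\inf_v\{\phi(v)+|y-v|^2/(2\delta)\}$ be its Moreau envelope. The standing assumptions are as follows.

**(D1)** $\tau$ is a stopping time with values in $[0,\infty]$. The process $A$ is continuous, adapted and nondecreasing, with $A_0=0$. The variable $\eta$ is in $L^p(\mathcal F_\tau)$, and we write $\xi_t=\mathbb E[\eta\mid\mathcal F_t]=\xi_0+\int_0^t\zeta\,dB$.

**(D2)** $\varphi,\psi:\mathbb R^m\to[0,\infty]$ are convex, lower semicontinuous and vanish at $0$. Their sum $\Phi=\varphi+\psi$ satisfies $\Phi(\eta)<\infty$ a.s.

**(D3)** $F$ and $G$ are progressive in $(\omega,t)$ and continuous in $(y,z)$. For some real progressive processes $\mu,\nu,\ell$ with $\ell\ge0$,
$$\langle y-y',F(t,y,z)-F(t,y',z)\rangle\le\mu_t|y-y'|^2,\qquad |F(t,y,z)-F(t,y,z')|\le\ell_t|z-z'|,$$
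$$\langle y-y',G(t,y)-G(t,y')\rangle\le\nu_t|y-y'|^2 .$$
With $F^\#_\rho=\sup_{|y|\le\rho}|F(\cdot,y,0)|$ and $G^\#_\rho=\sup_{|y|\le\rho}|G(\cdot,y)|$, almost surely
$$\int_0^T(F^\#_\rho+|\mu|+\ell^2)\,dt+\int_0^T(G^\#_\rho+|\nu|)\,dA<\infty\qquad\text{for all }T,\rho<\infty .$$

**(D4)** For all $\delta>0$ and all $t,y,z$, the vectors $a=\nabla\varphi_\delta(y)$ and $b=\nabla\psi_\delta(y)$ satisfy
$$\langle a,b\rangle\ge0,\qquad\langle a,G(t,y)\rangle\le|b|\,|G(t,y)|,\qquad\langle b,F(t,y,z)\rangle\le|a|\,|F(t,y,z)|.\tag{1}$$

Null sets refer to $d\mathbb P\,dt$ for $F$ and to $d\mathbb P\,dA$ for $G$. We use versions for which the pointwise conditions hold everywhere, and set $F,G,\mu,\nu,\ell$ to zero after $\tau$.

Let $Q_t=t+A_t$ and write $dt=\alpha\,dQ$, with $\alpha$ progressive and $[0,1]$-valued. Omitting the time variable, and with $0\cdot\infty=0$, put
$$H=\alpha F+(1-\alpha)G,\qquad\Psi=\mathbf 1_{[0,\tau]}\big(\alpha\varphi+(1-\alpha)\psi\big),\qquad\kappa=\alpha\mu+(1-\alpha)\nu,$$
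$$V_t=\int_0^t\Big(\kappa+\frac{\alpha\ell^2}{2\gamma}\Big)dQ,\qquad L_t=\int_0^te^{V}|H(0,0)|\,dQ .$$
An inequality between differentials means that, a.s., the integrated inequality holds on every bounded interval. By (D3) and Young's inequality,
$$\langle y-y',H(y,z)-H(y',z')\rangle\,dQ\le|y-y'|^2dV+\tfrac\gamma2|z-z'|^2dt.\tag{2}$$

A *test process* $(M,N,R)$ is a continuous adapted process $M$ with $dM=-N\,dQ+R\,dB$, where $N,R$ are progressive and $\int_0^T(|N|\,dQ+|R|^2dt)<\infty$ a.s. for all $T$.

**Definition** ([7, Definition 3.2]). A progressive pair $(Y,Z)$, with $Y$ continuous, is an *$L^p$-variational solution* if the following hold.

**(S1)** $\mathbb E\sup_te^{pV_t}|Y_t|^p+\mathbb E\big(\int_0^\tau e^{2V}(|Z|^2dt+\Psi(Y)\,dQ)\big)^{p/2}<\infty$.

**(S2)** $(Y,Z)=(\eta,0)$ after $\tau$, and $e^{V_T}|Y_T-\xi_T|+\int_T^\infty e^{2V}|Z-\zeta|^2dt\to0$ in probability as $T\to\infty$.

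**(S3)** For every test process, every $q\in\{2,p\wedge2\}$ and every $\delta\in(0,1]$, the process $\Gamma=(|M-Y|^2+\delta)^{1/2}$ satisfies
$$\begin{aligned}d\Gamma^q\ge q\Gamma^{q-2}\Big\{&\tfrac{q-1}2|R-Z|^2dt+\langle M-Y,(R-Z)\,dB\rangle\\&+\big[\Psi(Y)-\Psi(M)-\langle M-Y,N-H(Y,Z)\rangle\big]dQ\Big\}.\end{aligned}\tag{3}$$
For $q=2$ the number $\delta$ cancels.

**Theorem 1.** *Assume (D1)–(D4). Suppose that for some a.s. finite stopping time $\theta\le\tau$,*
$$\mathbb E\Big[\sup_{t\ge\theta}e^{pV_t}|\xi_t|^p+L_\infty^p\Big]<\infty,\qquad\int_\theta^\tau\big(e^V|H(\xi,\zeta)|+e^{2V}\Psi(\xi)\big)dQ<\infty\ \text{ a.s.}\tag{4}$$
*Then there is a unique $L^p$-variational solution. Uniqueness holds even if (3) is required only for $q=2$. For $q\in\{2,p\wedge2\}$,*
$$\mathbb E\sup_te^{pV_t}|Y_t|^p+\mathbb E\Big(\int_0^\tau e^{qV}|Y|^{q-2}\big(|Z|^2dt+\Psi(Y)\,dQ\big)\Big)^{p/q}\le C_{p,\lambda}\,\mathbb E\big[e^{pV_\tau}|\eta|^p+L_\infty^p\big].\tag{5}$$
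*On $\{\tau=\infty\}$, the expression $e^{V_\tau}|\eta|$ means $\liminf_{t\to\infty}e^{V_t}|\xi_t|$.*

If $\tau<\infty$ a.s., take $\theta=\tau$. Then (4) says only that the right side of (5) is finite.

### 1.2. Previous results and what is new

Pardoux and Răşcanu [10] obtained strong solutions for $p=2$ and $A=0$. Maticiuc and Răşcanu [6] treated random intervals for $p\ge2$. The variational theory for all $p>1$ is due to Răşcanu [12] on deterministic intervals and to Maticiuc and Răşcanu [7] in general. The proof in [7], a 73-page article, is the only one I know of for the general result. In the case $\varphi=\psi=0$, $A=0$, weighted $L^p$ results without moment conditions on $\mu$ and $\ell$ are due to Li and Fan [5] and to Zhang, Li, Hu and Fan [13].

Theorem 1 contains both existence and uniqueness theorems of [7], including their estimates. We use the numbering of the arXiv version. Assumptions (D1)–(D4) are (A$_1$)–(A$_7$) of [7] without the exponential moments.

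* **Theorem 5.5 of [7]** ($\tau=T$) follows with $\theta=T$, by its hypothesis (i).
* **Theorem 5.6 of [7]** (arbitrary $\tau$) follows with $\theta=0$. Its hypothesis (ii) gives all of (4) except the term with $H(\xi,\zeta)$. Its hypothesis (iii) makes that integral a.s. finite on some $[t_0,\infty)$, and (D3) makes it finite on $[0,t_0]$.

The following hypotheses of [7] are not needed:

* the exponential moments of $A$ and of the integrals of $\mu^+,\nu^+,\ell^2$;
* the moment and growth conditions (iv) and (v) of Theorem 5.6, and their counterparts in Theorem 5.5;
* hypothesis (i) of Theorem 5.6, which forces $\Psi(\eta)=0$ when $p<2$.

The main contribution is the proof. In [7], solutions are constructed by four successive limits: penalization with mollification, two truncations, and an increasing horizon. Uniqueness needs a separate argument that smooths the midpoint of two solutions. Here we solve only Lipschitz BSDEs and take the limit of one sequence. Its terms have locally finite $\int\Psi\,dQ$, so they can be inserted in (3), and the estimate that makes the sequence Cauchy also proves uniqueness. No strong solution of a multivalued equation is constructed, and there is no mollification, weak compactness or smoothing. No result of [7] is used.

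Several ideas have classical sources. Identifying a weak solution by testing it against approximate solutions goes back to Bénilan and Brézis; see [2]. Resolvent flows that stay in a constraint set are familiar in optimization [1], and convexity gaps serve as error measures for gradient flows in [8]. Lemma 2 is a variant of the estimates in [3, 11]. Doob's inequality is used with the exponent $1+\gamma$ for linear equations in [13, §2.2].

### 1.3. Standard facts

Besides basic stochastic calculus, we use the following.

**(F1)** Let $\phi\ge0$ be convex and lower semicontinuous with $\phi(0)=0$. Then $\partial\phi$ is monotone with closed graph. The envelope $\phi_\delta$ is convex and $C^1$, satisfies $0\le\phi_\delta\uparrow\phi$ as $\delta\downarrow0$, and $\nabla\phi_\delta(y)\in\partial\phi(y-\delta\nabla\phi_\delta(y))$. A continuous strongly monotone map $\mathbb R^m\to\mathbb R^m$ has a unique zero. See [2].

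**(F2)** If $\phi$ is convex and $C^1$ and $Y$ is a continuous semimartingale, then $d\phi(Y)\ge\langle\nabla\phi(Y),dY\rangle$. This follows by summing the tangent inequality along partitions.

**(F3)** The mean of an integrable random vector with values in a convex Borel subset of $\mathbb R^m$ lies in that set [4, §10.2]. Applied to conditional laws, this gives $\Phi(\xi_\sigma)<\infty$ a.s. for each bounded stopping time $\sigma$.

**(F4)** (Lipschitz BSDEs [9], with clock $Q$.) Let $\sigma$ be a stopping time. Let $f$ be progressive, with $f(\cdot,0,0)$ bounded and
$$|f(t,y,z)-f(t,y',z')|\le l_t|y-y'|+j\alpha_t|z-z'|.$$
Here $j$ is constant, $l\ge1$, and $\Theta=\int_0^\cdot l\,dQ$ is bounded on $[0,\sigma]$. For any bounded $\mathcal F_\sigma$-measurable terminal value, the equation $dY=-f(Y,Z)\,dQ+Z\,dB$ has a solution on $[0,\sigma]$ with $\mathbb E[\sup|Y|^2+\int_0^\sigma|Z|^2dt]<\infty$. Indeed, by Itô's formula the Picard map contracts the squared norm $\mathbb E\int_0^\sigma e^{(3+2j^2)\Theta}(|Y|^2d\Theta+|Z|^2dt)$ by the factor $1/2$.

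## 2. An energy lemma

Let $X$ be continuous and adapted, and let $W$ be progressive and locally square integrable. Write $X^*=\sup_t|X_t|$ and $|X|_\infty=\liminf_{t\to\infty}|X_t|$.

Suppose $S\ge|X|^2$ is a continuous semimartingale with local martingale part $\mathcal M=2\int\langle X,W\,dB\rangle$. Then $d\langle\mathcal M\rangle\le4S|W|^2dt$, so Itô's formula gives, for $1<q\le2$ and $\delta>0$,
$$d(S+\delta)^{q/2}\ge\tfrac q2(S+\delta)^{q/2-1}\big(dS-(2-q)|W|^2dt\big).\tag{6}$$

We shall repeatedly meet the inequality
$$d|X|^2\ge(1-\gamma)|W|^2dt+dC-dD+2\langle X,W\,dB\rangle,\tag{E}$$
where $C,D$ are continuous, adapted, nondecreasing and start at $0$. We take $C=0$ unless stated otherwise. The symbol $\lesssim$ hides constants that depend only on $\gamma$ and the exponents.

**Lemma 2.** *Assume (E).*

(a) *If $s>1+\gamma$ and $X^*\in L^s$, then*
$$\mathbb E\Big[(X^*)^s+\Big(\int_0^\infty|W|^2dt+C_\infty\Big)^{s/2}\Big]\lesssim\mathbb E\big[|X|_\infty^s+D_\infty^{s/2}\big].$$

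(b) *If $X^*\in L^p$ and $dD=2|X|\,d\Lambda$, with $\Lambda$ continuous, adapted, nondecreasing and $\Lambda_0=0$, then for $q\in\{2,p\wedge2\}$,*
$$\mathbb E\Big[(X^*)^p+\Big(\int_0^\infty|X|^{q-2}(|W|^2dt+dC)\Big)^{p/q}\Big]\lesssim\mathbb E\big[|X|_\infty^p+\Lambda_\infty^p\big].$$

(c) *Let $(X^n,W^n,D^n)$ satisfy (E), with $(X^n)^*$ bounded in $L^p$. If $|X^n|_\infty+D^n_\infty\to0$ in probability, then $(X^n)^*+\int_0^\infty|W^n|^2dt\to0$ in probability.*

*Proof.* (a) We may assume $D_\infty\in L^{s/2}$. Put $S=|X|^2+D$. By (E), $S=S_0+I+\mathcal M$ with $dI\ge(1-\gamma)|W|^2dt+dC$.

For $q=1+\gamma$, (6) shows that $(S+\delta)^{q/2}$ is a local submartingale. It is dominated in $L^{s/q}$, so it is a convergent submartingale. Doob's inequality, followed by $\delta\downarrow0$, gives
$$\mathbb E(S^*)^{s/2}\lesssim\mathbb E\big(|X|_\infty^2+D_\infty\big)^{s/2}.$$
Let $\varsigma$ be the first time $I$ reaches a level $i$. Then $I_\varsigma\le S^*+\sup_{t\le\varsigma}|\mathcal M_t|$ and $\langle\mathcal M\rangle_\varsigma\lesssim S^*I_\varsigma$. The Burkholder–Davis–Gundy and Cauchy–Schwarz inequalities give
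$$\mathbb EI_\varsigma^{s/2}\lesssim\mathbb E(S^*)^{s/2}+\big(\mathbb E(S^*)^{s/2}\big)^{1/2}\big(\mathbb EI_\varsigma^{s/2}\big)^{1/2}.$$
Hence $\mathbb EI_\varsigma^{s/2}\lesssim\mathbb E(S^*)^{s/2}$. Let $i\to\infty$.

(b) Since $D_\infty\le2X^*\Lambda_\infty$, part (a) and Young's inequality give the case $q=2$. If $q=p<2$, apply (6) to $S=|X|^2$, localize and take expectations:
$$\tfrac p2\,\mathbb E\int_0^\infty(|X|^2+\delta)^{p/2-1}\big((p-1-\gamma)|W|^2dt+dC\big)\le\mathbb E\big((X^*)^2+\delta\big)^{p/2}+p\,\mathbb E\big[(X^*)^{p-1}\Lambda_\infty\big].$$
Let $\delta\downarrow0$, and use Young's inequality and the bound on $\mathbb E(X^*)^p$.

(c) Stop the $n$-th triple when $D^n$ reaches $1$. With probability tending to one, this changes nothing. For the stopped triples, $|X^n|_\infty^2+D^n_\infty$ tends to $0$ in probability and has bounded moments of order $p/2$. Its moment of order $s/2$ therefore tends to $0$ for $s\in(1+\gamma,p)$. Apply (a). ∎

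## 3. A resolvent

This section is deterministic, and it is the only place where (D4) is used. We take the resolvent of the whole operator $\partial\Psi-H$, after giving $\partial\varphi$ and $\partial\psi$ an extra weight $\varepsilon$. The extra weight keeps the resolvent in the domain of $\Phi$ even where $\alpha$ is $0$ or $1$.

**Lemma 3.** *Fix $(\omega,t)$ with $t\le\tau$, and $\varepsilon\in(0,1]$ with $c:=1/\varepsilon-\kappa>0$. For each $(y,z)$ there is a unique $J=J(y,z)$ such that*
$$\frac{y-J}\varepsilon+H(J,z)=\alpha a+(1-\alpha)b+\varepsilon(a+b)\quad\text{for some }a\in\partial\varphi(J),\ b\in\partial\psi(J).\tag{7}$$
*It depends progressively on $(\omega,t)$ and satisfies*
$$c\,|J(y,z)-J(y',z')|\le|y-y'|/\varepsilon+\alpha\ell|z-z'|,\tag{8}$$
$$c\,|J|^2+\varepsilon\Phi(J)\le\big(|y|/\varepsilon+|H(0,z)|\big)|J|.\tag{9}$$
*Suppose also that $\Phi(y)<\infty$ and $|F(J,z)|,|G(J)|\le K$. Then*
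$$h:=\Phi(y)-\Phi(J)+\varepsilon K^2\ge0,\qquad|y-J|\le\varepsilon K+2\sqrt h,\tag{10}$$
*and, for all $v\in\mathbb R^m$,*
$$\Psi(y)+\Big\langle\frac{y-J}\varepsilon+H(J,z),\,v-y\Big\rangle\le\Psi(v)+\sqrt h\,|v-y|+h.\tag{11}$$

*Proof.* Subtract two instances of (7) and take the inner product with the difference of the two points $J$. Monotonicity gives (8), and hence uniqueness. Taking the inner product of (7) with $J$ gives (9), because $\langle a,J\rangle\ge\varphi(J)$ and $\langle b,J\rangle\ge\psi(J)$.

For existence, consider
$$T_\delta(u)=\frac{u-y}\varepsilon-H(u,z)+(\alpha+\varepsilon)\nabla\varphi_\delta(u)+(1-\alpha+\varepsilon)\nabla\psi_\delta(u).$$
This map is continuous and strongly monotone with constant $c$. Its zero $u_\delta$ satisfies $c|u_\delta|\le|T_\delta(0)|=|y/\varepsilon+H(0,z)|$.

Put $a_\delta=\nabla\varphi_\delta(u_\delta)$ and $b_\delta=\nabla\psi_\delta(u_\delta)$. The equation $T_\delta(u_\delta)=0$ shows that $(\alpha+\varepsilon)a_\delta+(1-\alpha+\varepsilon)b_\delta$ is bounded in $\delta$. Since $\langle a_\delta,b_\delta\rangle\ge0$, both $a_\delta$ and $b_\delta$ are bounded. By (F1), any cluster point $(J,a,b)$ of $(u_\delta,a_\delta,b_\delta)$ as $\delta\downarrow0$ solves (7). By continuity, these $a,b$ also satisfy (1) at the point $J$.

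Uniqueness gives $J=\lim u_\delta$. In turn, $u_\delta$ is the limit, as $i\to\infty$, of the first point $u$ of a fixed dense sequence with $|T_\delta(u)|<1/i$. This proves measurability.

For the last part, consider the nonnegative gaps
$$h_1=\varphi(y)-\varphi(J)-\langle a,y-J\rangle,\qquad h_2=\psi(y)-\psi(J)-\langle b,y-J\rangle .$$
By (1),
$$\langle a+b,a-F(J,z)\rangle\ge|a|^2-2K|a|\ge-K^2,$$
and likewise $\langle a+b,b-G(J)\rangle\ge-K^2$. So (7) gives $\langle a+b,y-J\rangle\ge\varepsilon^2|a+b|^2-\varepsilon K^2$, that is,
$$h\ge h_1+h_2+\varepsilon^2|a+b|^2 .$$
As $|a|,|b|\le|a+b|$, (10) now follows from (7). Finally, the subgradient inequalities at $J$ read
$$\varphi(y)+\langle a,v-y\rangle\le\varphi(v)+h_1,\qquad\psi(y)+\langle b,v-y\rangle\le\psi(v)+h_2 .$$
Average them with weights $\alpha$ and $1-\alpha$, then use (7) and $\varepsilon|a+b|\le\sqrt h$. This gives (11). ∎

## 4. Approximate solutions

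Call a test process $(Y,N,Z)$ an *approximate solution*, with progressive errors $g,h\ge0$, if $d\mathbb P\,dQ$-a.e.
$$\Psi(Y)+\langle H(Y,Z)-N,v-Y\rangle\le\Psi(v)+g|v-Y|+h\qquad\text{for all }v\in\mathbb R^m,\tag{12}$$
and if its *defect*
$$\Delta=\int_0^\infty(e^Vg+e^{2V}h)\,dQ$$
is a.s. finite. For $g=h=0$, (12) is the inclusion $H(Y,Z)-N\in\partial\Psi(Y)$. Taking $v=0$ shows that $\int\Psi(Y)\,dQ$ is locally finite.

**Proposition 4.** *Under the hypotheses of Theorem 1, there are approximate solutions $(Y^n,N^n,Z^n)$ and events $\Omega_n$ such that:*

1. *the defects $\Delta_n$ tend to $0$ in probability;*
2. *$(e^VY^n)^*$ is bounded in $L^p$;*
3. *$\mathbb P(\Omega_n)\to1$, and on $\Omega_n$ we have $(Y^n,Z^n)=(\xi,\zeta)$ after time $\tau\wedge n$.*

*Proof.* **Step 1: localization.** Let
$$\sigma=\sigma_n=\tau\wedge\inf\Big\{t:\int_0^t\big(1+|\kappa|+\alpha\ell^2+|H(0,0)|\big)dQ\ge n\Big\}.$$
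Then $\sigma_n\le n$ and $\sigma_n\uparrow\tau$, with $\sigma_n=\tau$ eventually on $\{\tau<\infty\}$. By (F3), we can choose constants $r_n$ so that
$$\Omega_n=\{\theta\le\sigma,\ |\xi_\sigma|+\Phi(\xi_\sigma)\le r_n\}\in\mathcal F_\sigma$$
has probability tending to $1$. Put $\eta_n=\mathbf 1_{\Omega_n}\xi_\sigma$.

After time $\sigma$, define
$$(Y,N,Z)=\mathbf 1_{\Omega_n}(\xi,0,\zeta),\qquad g=|H(Y,Z)|,\qquad h=\Psi(Y).$$
Then (12) holds there because $\Psi\ge0$, and property 3 holds. This part of the defect is at most
$$\int_{\sigma\vee\theta}^\tau\big(e^V|H(\xi,\zeta)|+e^{2V}\Psi(\xi)\big)dQ+L_\infty-L_\sigma .$$
By (4), this bound is finite and tends to $0$ a.s.

It remains to work on $[0,\sigma]$, with $n$ fixed. There $Q,V,L$ are bounded. Choose a constant $\rho$ such that
$$e^{-2V_t}\,\big\|e^{L_\sigma}(1+e^{2V_\sigma}|\eta_n|^2)\big\|_{L^\infty}\le\rho^2\qquad(t\le\sigma),$$
and put $\rho'=2\rho+1$.

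**Step 2: a Lipschitz BSDE.** For an integer $j\ge2$, let $\pi$ be the projection onto $\{|z|\le j\}$, and put
$$\chi=\mathbf 1\{|\kappa|+\ell+F^\#_{\rho'}+G^\#_{\rho'}\le j\},\qquad K=2j^2,\qquad\varepsilon=j^{-5}.$$
The coefficients $\chi F(y,\pi z)$ and $\chi G(y)$ satisfy (D3) and (D4), with $\chi\mu,\chi\nu,\chi\ell$ in place of $\mu,\nu,\ell$. They are bounded by $K$ for $|y|\le\rho'$. Let $J$ be their resolvent from Lemma 3, so that now
$$c=1/\varepsilon-\chi\kappa\in\big[1/(2\varepsilon),\,2/\varepsilon\big].$$
Define
$$f(y,z)=c\,(J(y,z)-y)-(1-\chi)|\kappa|\,y .$$
By (8) and (9), fact (F4) applies with $l=3/\varepsilon+|\kappa|$. Let $(Y,Z)$ solve
$$dY=-f(Y,Z)\,dQ+Z\,dB\quad\text{on }[0,\sigma],\qquad Y_\sigma=\eta_n,$$
and put $N=f(Y,Z)$. Together with Step 1, this defines a test process on $[0,\infty)$.

**Step 3: bounds.** Use $c|J|\le|y|/\varepsilon+\chi|H(0,\pi z)|$, which follows from (9), and $\chi\kappa-(1-\chi)|\kappa|\le\kappa$. We get
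$$\langle y,f(y,z)\rangle\le\kappa|y|^2+\alpha\ell|y||z|+|y||H(0,0)| .$$
By Itô's formula and Young's inequality, $X=e^VY$ and $W=e^VZ$ satisfy (E) on $[0,\sigma]$ with $dD=2|X|\,dL$. Apply Lemma 2(b) to the processes stopped at $\sigma$, and use the definition of $Y$ after $\sigma$:
$$\mathbb E\sup_{t\ge0}e^{pV_t}|Y_t|^p\lesssim\mathbb E\Big[\sup_{t\ge\theta}e^{pV_t}|\xi_t|^p+L_\infty^p\Big].$$
This gives property 2, however $j$ is chosen.

Since $2|X|\le1+|X|^2$, (E) also shows that $e^L(1+|X|^2)$ is a local submartingale on $[0,\sigma]$. Its supremum is integrable, so it is a submartingale. By the choice of $\rho$, it follows that $|Y|\le\rho$ on $[0,\sigma]$. Lemma 2(a) with $s=2$ then bounds $\mathbb E\int_0^\sigma|Z|^2dt$ uniformly in $j$.

From now on, $J$ denotes the process $J(Y,Z)$. By (9), $|J|\le2\rho+2\varepsilon K\le\rho'$, and $\Phi(J)$ is bounded for each $j$.

**Step 4: the error $h$.** Apply (F2) to $\Phi_\delta(Y)$. Convexity and $\langle\nabla\Phi_\delta(y),y\rangle\ge0$ give
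$$d\Phi_\delta(Y)\ge c\,\big(\Phi_\delta(Y)-\Phi_\delta(J)\big)dQ+\langle\nabla\Phi_\delta(Y),Z\,dB\rangle .$$
The stochastic integral is a martingale, since $Y$ is bounded. Take expectations and let $\delta\downarrow0$:
$$\mathbb E\int_0^\sigma c\,\Phi(Y)\,dQ\le\mathbb E\Phi(\eta_n)+\mathbb E\int_0^\sigma c\,\Phi(J)\,dQ<\infty .$$
Thus $\Phi(Y)<\infty$ a.e., and (10) and (11) apply with $h=\Phi(Y)-\Phi(J)+\varepsilon K^2\ge0$. Moreover,
$$\mathbb E\int_0^\sigma h\,dQ\le2\varepsilon\,\mathbb E\int_0^\sigma c\,h\,dQ\le2\varepsilon(r_n+2nK^2)\longrightarrow0\qquad(j\to\infty).\tag{13}$$
Since
$$-N=\frac{Y-J}\varepsilon+\chi\kappa(J-Y)+(1-\chi)|\kappa|Y,$$
inequality (11) gives (12) with this $h$ and with $g=\sqrt h+\tilde g$, where
$$\tilde g=|H(Y,Z)-\chi H(J,\pi Z)|+|\kappa|\big(|Y-J|+(1-\chi)\rho\big).$$

**Step 5: the error $\tilde g$.** We have $\tilde g\le\beta+2\alpha\ell|Z|$, where
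$$\beta=2\sup_{|y|\le\rho'}|H(y,0)|+3\rho'|\kappa|$$
does not depend on $j$, and $\int_0^\sigma\beta\,dQ<\infty$ a.s. Consider the finite measure
$$d\mathfrak m=\Big(1+\int_0^\sigma\beta\,dQ\Big)^{-1}\mathbf 1_{[0,\sigma]}\,dQ\,d\mathbb P .$$
Then $\beta\in L^1(\mathfrak m)$, $\sqrt\alpha\,\ell\in L^2(\mathfrak m)$, and $\sqrt\alpha\,Z$ is bounded in $L^2(\mathfrak m)$ uniformly in $j$. By Cauchy–Schwarz, the functions $\tilde g$ are uniformly integrable.

They also tend to $0$ in $\mathfrak m$-measure. Indeed, $\chi\to1$ pointwise, and $Y-J\to0$ in measure by (10) and (13). For each $(\omega,t)$, the map $H$ is uniformly continuous on bounded sets. Hence $\tilde g\,\mathbf 1_{\{|Z|\le i\}}\to0$ in measure for every $i$. We may take $Z=0$ on the $dt$-null set $\{\alpha=0\}$, where $H$ and $f$ do not depend on $z$. Then
$$\mathfrak m(|Z|>i)\le\mathfrak m(0<\alpha<1/i)+\frac1i\int\alpha|Z|^2d\mathfrak m,$$
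which tends to $0$ as $i\to\infty$, uniformly in $j$.

By Vitali's theorem, $\tilde g\to0$ in $L^1(\mathfrak m)$. Therefore $\int_0^\sigma\tilde g\,dQ\to0$ in probability. Together with (13), this lets us choose $j=j(n)$ so that the defect on $[0,\sigma]$ exceeds $1/n$ with probability at most $1/n$. This proves property 1. ∎

## 5. Proof of Theorem 1

Let $(Y^n,N^n,Z^n)$, with errors $g^n,h^n$, be given by Proposition 4.

**Step 1: the variational inequality with errors.** Say that $(Y,Z)$ *satisfies (3) with errors $g,h$* if (3) holds with $\Psi(M)$ replaced by $\Psi(M)+g|M-Y|+h$.

The pair $(Y^n,Z^n)$ does so with errors $g^n,h^n$. To see this, take a test process $(M,N,R)$ and put $X=M-Y^n$ and $W=R-Z^n$. Then
$$d|X|^2=|W|^2dt-2\langle X,N-N^n\rangle\,dQ+2\langle X,W\,dB\rangle .$$
Insert this in (6) with $S=|X|^2$, and bound $\langle X,N^n\rangle$ from below by (12) with $v=M$.

**Step 2: comparison.** Suppose $(Y,Z)$ satisfies (3) for $q=2$ with errors $g,h$, whose defect is $\Delta$. Test it with $M=Y^n$, and use (12) for $Y^n$ with $v=Y$. The terms in $\Psi$ cancel, leaving
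$$\begin{aligned}d|Y^n-Y|^2\ge{}&|Z^n-Z|^2dt-2\langle Y^n-Y,H(Y^n,Z^n)-H(Y,Z)\rangle\,dQ\\&-2\big[(g+g^n)|Y^n-Y|+h+h^n\big]dQ+2\langle Y^n-Y,(Z^n-Z)\,dB\rangle .\end{aligned}$$
In particular, $|Y^n-Y|^2$ is a semimartingale. By the product rule and (2), the processes $X=e^V(Y^n-Y)$ and $W=e^V(Z^n-Z)$ satisfy (E) with
$$dD=2\big[|X|e^V(g+g^n)+e^{2V}(h+h^n)\big]dQ,\qquad D_\infty\le2(1+X^*)(\Delta+\Delta_n).\tag{14}$$

**Step 3: uniqueness.** Let $(Y,Z)$ be a solution, so that $\Delta=0$. By (S2), $e^{V_T}|Y_T-\xi_T|\to0$ a.s. along a sequence of times. Hence $|X|_\infty=0$ on $\Omega_n$. By (S1) and Proposition 4, $X^*$ is bounded in $L^p$ and $D_\infty\to0$ in probability. Lemma 2(c) gives
$$\sup_te^{V_t}|Y^n_t-Y_t|+\int_0^\infty e^{2V}|Z^n-Z|^2dt\longrightarrow0\quad\text{in probability}.\tag{15}$$
Every solution is thus the limit of the same sequence. Only the case $q=2$ of (3) was used.

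**Step 4: existence.** Apply Step 2 with $(Y,Z)=(Y^{n'},Z^{n'})$. Now $|X|_\infty=0$ on $\Omega_n\cap\Omega_{n'}$. Lemma 2(c), applied along any $n,n'\to\infty$, shows that the sequence is Cauchy in the sense of (15). Let $(Y,Z)$ be its limit. It is progressive, and $Y$ is continuous.

Pass to a subsequence along which, almost surely, the convergence (15) holds, $\Delta_n\to0$, and $\Omega_n$ occurs for all large $n$. Property 3 of Proposition 4 then gives (S2), with almost sure convergence.

To obtain (S3), fix a test process, $q$ and $\delta$, and let $n\to\infty$ in Step 1. On bounded intervals the terms behave as follows.

* The weights $(|M-Y^n|^2+\delta)^{q/2-1}$ are bounded and converge uniformly, and $Z^n\to Z$ in $L^2(dt)$. So the $dt$-integrals converge and the error terms vanish. The stochastic integrals converge uniformly in probability, hence a.s. along a further subsequence.
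* We have
$$|H(Y^n,Z^n)-H(Y,Z)|\le\alpha\ell|Z^n-Z|+|H(Y^n,Z)-H(Y,Z)|.$$
The right side tends to $0$ in $L^1(dQ)$ a.s., by (D3), Cauchy–Schwarz and dominated convergence.
* Lower semicontinuity and Fatou's lemma handle the term with $\Psi(Y^n)$. The choice $M=0$ shows that $\int\Psi(Y)\,dQ$ is locally finite.
* The term with $\Psi(M)$ converges on any interval where $\int\Psi(M)\,dQ<\infty$. On other intervals (3) is trivial.

Thus (S3) holds.

**Step 5: the estimate.** Take $M=0$ and $q=2$ in (3), and use (2) with $(y',z')=(0,0)$. Then $X=e^VY$ and $W=e^VZ$ satisfy (E) with
$$dC=2e^{2V}\Psi(Y)\,dQ,\qquad dD=2|X|\,dL .$$
By Fatou's lemma and property 2, $X^*\in L^p$. By the almost sure form of (S2), $|X|_\infty=e^{V_\tau}|\eta|$. Lemma 2(b) gives (5), whose right side is finite by (4). The case $q=2$ of (5) is (S1). This completes the proof. ∎

**Remark (continuous dependence).** Let $(Y,Z)$ be the solution above. Let $(\hat Y,\hat Z)$ be any solution for other data $(\hat\eta,\hat F,\hat G)$ satisfying (D1)–(D3), with the same $\tau,A,\varphi,\psi,\mu,\nu,\ell$. It satisfies (3) for $H$ with errors $g=|H-\hat H|(\hat Y,\hat Z)$ and $h=0$. Letting $n\to\infty$ in Step 2 gives (E) for $X=e^V(Y-\hat Y)$ and $W=e^V(Z-\hat Z)$, with $dD=2|X|e^Vg\,dQ$. By Lemma 2(b),
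$$\mathbb E\sup_te^{pV_t}|Y_t-\hat Y_t|^p+\mathbb E\Big(\int_0^\tau e^{2V}|Z-\hat Z|^2dt\Big)^{p/2}\lesssim\mathbb E\Big[\limsup_{t\to\infty}e^{pV_t}|\xi_t-\hat\xi_t|^p+\Big(\int_0^\tau e^Vg\,dQ\Big)^p\Big].$$
The separate continuity estimate in [7, Theorem 4.1] bounds moments of the supremum of order below $p\wedge2$, and is stated without the existence hypotheses. The estimate here reaches order $p$, but requires the hypotheses of Theorem 1 for one of the two data sets.
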